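\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bD}{{\bf D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Doubly periodic stationary waves in a supersonic flow of a
Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Exact stationary solutions of the two-dimensional Gross-Pitaevskii
equation, periodic in two directions and not reducible to one-phase
waves, are constructed for every supersonic Mach number. In the
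long-wave limit they approximate any smooth spatially periodic
zero-mean solution of the Korteweg-de Vries equation. In the hypersonic
limit they approximate any smooth spatially periodic solution of the
defocusing nonlinear Schr\"odinger equation, however deep its
modulation. For a dense set of finite-gap solutions the approximation
is uniform in the whole plane. Stationary vortex lattices with
arbitrarily many vortices per cell are obtained as a special case.
\end{abstract}

\section{Introduction}

A dilute Bose-Einstein condensate with repulsion between the atoms is
governed, in the absence of external forces, by the Gross-Pitaevskii
(GP) equation
\begin{equation}\label{gp}
   i\psi_t+\tfrac12\Delta\psi-|\psi|^2\psi=0 .
\end{equation}
We use units in which the mean density and the corresponding sound
velocity equal one, so that the velocity of a uniform flow is its Mach
number $M$. For $M>1$ the flow can carry waves which are at rest in the
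laboratory frame. The best known are the ``ship waves'' outside the
Mach cone \cite{carusotto,ship} and the oblique dark solitons inside it
\cite{egk,kp08}.

Nonlinear periodic waves of this kind were found by El, Gladush and
Kamchatnov \cite{source}. Their density is an elliptic function of one
phase $x-ay$. These authors also compared their solutions with two
formal reductions of the stationary problem. Shallow waves near the
Mach cone obey the Korteweg-de Vries (KdV) equation \cite{gke,egk}, and
for $M\gg1$ waves of any depth obey the one-dimensional nonlinear
Schr\"odinger (NLS) equation \cite{ek}. In both reductions one of the
coordinates plays the part of time. It was shown in \cite{source} that
the cnoidal waves of the two reduced equations are limits of exact
stationary GP flows. The one-phase waves and the two reductions have
since been used to describe flows past slender bodies and corners
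\cite{ekkag,hek}.

The reduced equations have many other periodic solutions, which
describe multiphase waves, crossing solitons and, for the NLS equation,
zeros of the density. To our knowledge, it has not been shown that
these correspond to exact stationary flows. The rigorous theory of
two-dimensional travelling waves mainly concerns subsonic speeds, in
the plane \cite{bgs,glqw} or on cylinders and strips
\cite{lgs,mm,ags}, and there are no supersonic waves of finite energy
\cite{gravejat}. Mart\'{\i}nez S\'anchez and Ruiz \cite{msr} obtained a
nonconstant minimiser of the action on large tori for every speed, but
their theorem does not describe its density or show that it depends on
two variables. The KdV approximation has been justified for the initial
value problem for (\ref{gp}) on long finite time intervals
\cite{bgss,cr,st}. Those results do not apply here, since the
stationary equation is elliptic and its Cauchy problem is ill-posed.

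Nor is the question covered by the KAM theorems for finite-gap
solutions \cite{kuksin,kp,bkm1,bkm2}, which deal with perturbed
evolution equations. The terms neglected in our two reductions contain
higher derivatives with respect to the ``time'' itself. They restore
the whole curve
\begin{equation}\label{curve}
   M^2k_x^2=k^2(1+k^2/4)
\end{equation}
of stationary linear waves, and the high harmonics of a periodic
pattern can resonate with any part of this curve.

The aim of this paper is to extend the correspondence found in
\cite{source} from cnoidal waves to general periodic solutions. We
single out a class of doubly periodic solutions of the reduced
equations, called admissible. Each admissible KdV solution generates
exact doubly periodic GP flows for {\it every} $M>1$ and every small
amplitude (Theorem~\ref{th1}). Each admissible NLS solution generates
such a flow for {\it every} sufficiently large $M$ (Theorem~\ref{th2}).
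The error estimates hold in the whole plane. Finally, the admissible
solutions are dense among all smooth spatially periodic solutions
(Theorem~\ref{th3}).

The resonances are avoided by a very small deformation of the lattice
of periods, which moves all the dangerous eigenvalues in the same
direction. The idea of combining an approximation of high order with
spectral gaps produced by monotone motion of eigenvalues is taken from
the work of Malchiodi and Montenegro \cite{malch} on boundary layers.
Monotonicity under a dilation of frequencies is also used in KAM theory
\cite{bb}. From the theory of the integrable equations we need only
their Birkhoff coordinates \cite{kp,gk}, whose properties are recalled
in Section~5.

\section{Doubly periodic solutions}

A stationary state $\psi(\br)e^{-i\mu t}$ of Eq.~(\ref{gp}) satisfies
\begin{equation}\label{stat}
   \tfrac12\Delta\psi+(\mu-|\psi|^2)\psi=0,\qquad \br=(x,y).
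\end{equation}
If $\psi=\rho e^{i\phi}$ with $\rho>0$, this is equivalent to the
continuity equation and the Bernoulli law for $n=\rho^2$ and
$\bu=\nabla\phi$,
\begin{equation}\label{hydro}
   \nabla\cdot(n\bu)=0,\qquad
   \tfrac12|\bu|^2+n-\frac{\Delta\rho}{2\rho}=\mu .
\end{equation}
In both asymptotic regimes these equations can be brought to the same
form. We solve the problem in that form first.

Let $T,Y$ be coordinates on a torus with fixed periods $T_0,L$. The mean
value over the torus is denoted by $\av{\cdot}$, and the Fourier
harmonics are $e^{i(lT+mY)}$ with $l\in(2\pi/T_0)\mathbb Z$,
$m\in(2\pi/L)\mathbb Z$. We call $f$ {\it symmetric} if
\begin{equation}\label{sym}
   f(-T,-Y)=\overline{f(T,Y)},
\end{equation}
that is, if its Fourier coefficients are real. Let $\cH^j$ be the real
Hilbert space of pairs $z=(f,\nu)$, where $f$ is a symmetric function in
the Sobolev space $H^j$ and $\nu\in\mathbb R$. In Section~3 the function
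$f$ is in addition real, and hence even. The norm is $\|\cdot\|_j$, the
scalar product in $\cH^0$ is
$(z,z')=\mathrm{Re}\,\av{f\bar f'}+\nu\nu'$, and
$\cH^\infty=\bigcap_j\cH^j$.

Consider an equation
\begin{equation}\label{main}
   F(z)\equiv\sigma z+R(z)=0
\end{equation}
which depends on a small parameter $h>0$ and on a deformation parameter
$s\in[0,h]$. The operator $\sigma$ multiplies the harmonics of $f$ by a
real symbol $\sigma(l,m)$ and annihilates $\nu$. Below, $c$ and $C$
denote positive constants independent of $h,s,l,m$. We make four
assumptions. Each estimate in them is required only for sufficiently
small $h$.

\begin{itemize}
\item[(A)] The operator $\sigma:\cH^2\to\cH^0$ is bounded and analytic
in $s$, and
\begin{align}
   \sigma&\ge ch^2(l^2+m^2)-C/h,\label{A1}\\
   \prt_s\sigma&\ge c(|l|+|m|)^{1/2}-C(1+|\sigma|).\label{A2}
\end{align}

\item[(B)] On each ball of $\cH^j$, $j\ge2$, $R$ is a $C^2$ map into
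$\cH^j$ whose second derivative is bounded uniformly in $h,s$. If $z$ is
a polynomial in $h,s$ with coefficients in $\cH^\infty$, then $B=R'(z)$
is self-adjoint in $\cH^0$ and analytic in $s$. The norms of $B$ in each
$\cH^j$, $j\ge0$, and of $dB/ds$ in $\cH^0$ are bounded uniformly in
$h,s$.

\item[(C)] There is a linear substitution $z=J\zeta$, polynomial in
$h,s$ and with coefficients bounded in every $\cH^j$, such that for
every $K$
\begin{equation}\label{exp}
   F(J\zeta)=\sum_{a+b<K}h^as^bF_{ab}(\zeta)+O(h^K).
\end{equation}
The $F_{ab}$ are continuous polynomial maps of $\cH^\infty$ into itself.
The remainder, and its derivative along any fixed smooth direction, are
$O(h^K)$ in each $\cH^j$, uniformly on bounded subsets of $\cH^\infty$.

\item[(D)] The limit equation $F_{00}(\zeta)=0$ has a solution
$\zeta_0\in\cH^\infty$ for which $\cL=F_{00}'(\zeta_0)$ maps
$\cH^\infty$ onto $\cH^\infty$.
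\end{itemize}

Fix an even $j\ge4$ and put $d=4+3j/2$, $K=2d+1$. We first substitute
$$
   \zeta_K=\zeta_0+\sum_{0<a+b<K}h^as^b\zeta_{ab}
$$
into (\ref{exp}). The coefficient of $h^as^b$ is $\cL\zeta_{ab}$ plus a
smooth expression in the coefficients of lower total degree. By (D) all
these terms can be cancelled in turn. Since $s\le h$, the polynomial
$z_K=J\zeta_K$ satisfies
\begin{equation}\label{res}
   \|F(z_K)\|_j\le Ch^K .
\end{equation}

Next we study the linearised operator $A(s)=\sigma+R'(z_K)$ at fixed
$h$. By (A) and (B) it is an analytic family of self-adjoint operators
in $\cH^0$ with the common domain $\cH^2$ and compact resolvent. For
such a family the eigenvalues $E_i(s)$ and an orthonormal basis of
eigenvectors $v_i(s)$ can be chosen analytic in $s$
(\cite{kato}, Theorem VII.3.9), and $E_i'=(A'v_i,v_i)$. We claim that
there is $\gamma\in(0,1]$ such that, for all small $h$ and all
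$s\in[0,h]$,
\begin{equation}\label{mono}
   |E_i(s)|\le\gamma\quad\Longrightarrow\quad E_i'(s)\ge1 .
\end{equation}

Let $v=(f,\nu)$ be a unit eigenvector with eigenvalue $|E|\le1$. Then
$\|\sigma v\|_0\le C$ by (B), and (\ref{A2}) gives
\begin{equation}\label{mourre}
   (A'v,v)\ge c\sum_{l,m}(|l|+|m|)^{1/2}|\hat f(l,m)|^2-C .
\end{equation}
If the claim were false, there would be a sequence of unit eigenvectors
with $h\to0$, $E\to0$ and $(A'v,v)<1$. By (\ref{mourre}) it is bounded
in $H^{1/4}\times\mathbb R$, so a subsequence converges in $\cH^0$ to a
unit vector $v_*$. Take any $\chi\in\cH^\infty$ and a smooth $\varphi$
with $\cL\varphi=\chi$. Differentiation of (\ref{exp}) shows that
$AJ\varphi=\chi+O(h)$. Therefore
$$
   (v_*,\chi)=\lim\,(v,AJ\varphi)=\lim E\,(v,J\varphi)=0 .
$$
Hence $v_*=0$, and this contradiction proves (\ref{mono}).

By (\ref{mono}), an eigenvalue can cross the interval $[-\gamma,\gamma]$
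only upwards. Thus, for $\delta\le\gamma$, the set of $s$ where
$|E_i(s)|\le\delta$ has length at most $2\delta$, and it is empty unless
$E_i(0)\le1$. By (\ref{A1}) and the min-max principle, the number of
eigenvalues with $E_i(0)\le1$ exceeds by at most one the number of
harmonics with $l^2+m^2\le Ch^{-3}$. It is therefore $O(h^{-3})$. If
$\delta=ch^4$ with $c$ small, these sets cannot cover $[0,h]$. We choose
$s$ outside all of them, so that $\|A^{-1}\|\le Ch^{-4}$ in $\cH^0$.
Inequality (\ref{A1}) also gives
$$
   \|v\|_{i+2}\le Ch^{-3}\left(\|Av\|_i+\|v\|_i\right).
$$
Using it for $i=0,2,\ldots,j-2$, we find
\begin{equation}\label{inv}
   \|A^{-1}\chi\|_j\le Ch^{-d}\|\chi\|_j .
\end{equation}

Finally, for $z=z_K+v$ Eq.~(\ref{main}) reads
$$
   v=-A^{-1}\left[F(z_K)+R(z_K+v)-R(z_K)-R'(z_K)v\right].
$$
By (\ref{res}) and (\ref{inv}), the right-hand side is $O(h^{d+1})$ at
$v=0$. By (B), its Lipschitz constant on a ball $\|v\|_j\le C_1h^{d+1}$
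is $O(h)$. For large $C_1$ and small $h$ it is a contraction of this
ball, and we have proved the following statement.

\begin{lemma}\label{lem}
Assume {\rm (A)--(D)} and fix $j$. For every sufficiently small $h>0$
there is $s\in[0,h]$ for which Eq.~{\rm(\ref{main})} has a solution with
$\|z-J\zeta_0\|_j\le Ch$.
\end{lemma}

In both applications $z$ yields a classical solution of (\ref{stat}),
which is then smooth by elliptic regularity.

\section{Small-amplitude waves near the Mach cone}

Fix any $M>1$ and put
\begin{equation}\label{vect}
   V=\sqrt{M^2-1},\quad \bU=(M,0),\quad \be=\frac1M(1,-V),\quad
   \bb=\Big(0,\frac{M}{8V}\Big).
\end{equation}
The unit vector $\be$ is normal to a Mach line, and
$\bU\cdot\be=1$, $\bU\cdot\bb=0$, $\be\cdot\bb=-1/8$. We introduce the
deformed long-wave variables
\begin{equation}\label{var}
\begin{gathered}
   Y=\sqrt{\la\eta}\;\be\cdot\br,\qquad
   T=\eta\sqrt{\la\eta}\;\bb\cdot\br,\\
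   \eta=h(1+s),\qquad \la=1+\kappa s,\qquad \kappa=8M+2 .
\end{gathered}
\end{equation}
Then $\nabla=\sqrt{\la\eta}\,\bD$ with $\bD=\be\prt_Y+\eta\bb\prt_T$. We
take $h$ so small that $\eta\le2h$ and $\la\le2$. The symbol of $\bD$ is
$i\bk$, where $\bk=m\be+\eta l\bb$. Since $m=Mk_x$ and
$\eta|\bb|l=k_y+Vk_x$, we have
\begin{equation}\label{kb}
   |m|\le Mk,\qquad \eta|\bb||l|\le Mk,\qquad
   |\prt_s\bk|\le Mk,\qquad k=|\bk| .
\end{equation}
Let $\Pi$ and $G$ be the Fourier multipliers with symbols
\begin{equation}\label{PG}
   \Pi=\frac{\bk\otimes\bk}{k^2},\qquad G=1-\frac{m^2}{k^2},
\end{equation}
both set to zero on constants. Thus $\Pi$ is the orthogonal projection
onto the fields $\bD g$ with periodic $g$.

We look for a flow of the form
\begin{equation}\label{ans}
\begin{gathered}
   \rho=1+\eta f,\qquad n=1+\eta N,\qquad N=2f+\eta f^2,\\
   \bu=\bU+\eta\bw,\qquad \mu=1+\tfrac12M^2+\eta^2\nu ,
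\end{gathered}
\end{equation}
where $f$ is real and even, $\av{N}=0$ and $\bw=\Pi\bw$. It is
potential, and it has mean density $1$ and mean velocity $\bU$. The
continuity equation becomes $\bw=-\Pi(N\bU+\eta N\bw)$, which is solved
by
\begin{equation}\label{w}
   \bw=-(1+\eta\Pi N)^{-1}\Pi(N\bU).
\end{equation}
For $f$ in a ball of $H^j$, $j\ge2$, and small $\eta$, the inverse is
given by its Neumann series. In particular,
\begin{equation}\label{Uw}
   N-\av N+\bU\cdot\bw=GN-\eta\,\bU\cdot\Pi(N\bw).
\end{equation}
The Bernoulli law multiplied by $\rho/\eta^2$ and the condition
$\av N=0$ now form the system $F=(F_1,F_2)=0$, where
\begin{equation}\label{F}
\begin{split}
   F_1&=-\tfrac12\la\bD^2f+\rho\left[\eta^{-1}GN+\tfrac12|\bw|^2
   -\bU\cdot\Pi(N\bw)-\nu\right],\\
   F_2&=-\tfrac12\av N .
\end{split}
\end{equation}
It has the form (\ref{main}) with $R_2=F_2$ and
\begin{equation}\label{sR}
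\begin{split}
   \sigma&=2G/\eta+\la k^2/2,\\
   R_1&=G(f^2)+fGN+\rho\left[\tfrac12|\bw|^2-\bU\cdot\Pi(N\bw)-\nu\right].
\end{split}
\end{equation}
All the symbols are even, so even functions are mapped to even ones.

Let us check (A). Inequality (\ref{A1}) follows from (\ref{kb}), which
gives $G\ge-M^2$ and $2M^2k^2\ge m^2+h^2|\bb|^2l^2$. To obtain
(\ref{A2}) for $\bk\ne0$ we write
\begin{equation}\label{k2s}
   k^2\sigma=-\tfrac12ml+2\eta|\bb|^2l^2+\tfrac12\la k^4
\end{equation}
and differentiate in $s$. Since $|\prt_sk^2|\le2Mk^2$ and
$\kappa/2-2\la M\ge1$, we get
\begin{equation}\label{Q}
   \prt_s\sigma\ge Q-2M|\sigma|,\qquad
   Q=\frac{2h|\bb|^2l^2}{k^2}+k^2 .
\end{equation}
If $m\ne0$, then $|m|\ge2\pi/L$, while (\ref{kb}) and (\ref{k2s}) give
$$
   m^2\le M^2Q,\qquad \tfrac12|ml|\le Q\,(|\sigma|+2Q).
$$
If $m=0$, then $\sigma=2/\eta+\la\eta^2|\bb|^2l^2/2$, so that
$\sigma^3\ge2|\bb|^2l^2$. In both cases
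$(|l|+|m|)^{1/2}\le C(1+|\sigma|+Q)$. Together with (\ref{Q}) this
proves (\ref{A2}). For $\bk=0$ the inequality is trivial.

We turn to (B). By (\ref{kb}), $\Pi$ and $G$ are analytic in $s$, and
they and their $s$-derivatives are uniformly bounded in every $H^j$.
As $H^j$ is an algebra for $j\ge2$, the bound for $R''$ follows from
(\ref{w}) and (\ref{sR}). The variation of (\ref{w}) is
$$
   \delta\bw=-(1+\eta\Pi N)^{-1}\Pi(2\rho\,\bu\,\delta f).
$$
Thus, at a smooth point, $R'$ is built from $\Pi$, $G$,
$(1+\eta\Pi N)^{-1}$, averaging and multiplications by smooth functions.
This gives the bounds for $B$ and $dB/ds$. To see that $B$ is
self-adjoint, note that (\ref{w}) is the minimiser in
$$
   W(N)=\min_{\bw=\Pi\bw}\av{\tfrac12(1+\eta N)|\bw|^2+N\,\bU\cdot\bw}.
$$
The gradient of $W$ is therefore $\frac12\eta|\bw|^2+\bU\cdot\bw$. By
(\ref{Uw}), $F$ is the gradient in $\cH^0$ of
$$
   \frac\la4\av{|\bD f|^2}+\frac1{2\eta}\left[W(N)+\tfrac12\av{N^2}
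   -\tfrac12\av N^2\right]-\frac\nu2\av N ,
$$
and so $F'$ is symmetric.

For (C) we split a function into the part $\tilde f=Pf$ which contains
the harmonics with $m\ne0$, the constant $f_0$, and the part $f_1$ which
contains the harmonics with $m=0$, $l\ne0$. We let $J$ multiply $f_1$ by
$\eta$ and leave $\tilde f$, $f_0$ and $\nu$ unchanged. For $m\ne0$ the
symbols $\Pi$, $G$ and $G/t$ are rational functions of $t=\eta l/m$,
bounded on the real line with all their derivatives, and
$$
   \Pi=\be\otimes\be+O(t),\qquad G=-t/4+O(t^2).
$$
Taylor's formula expands $\Pi$, $G$ and $G/\eta$ in powers of $\eta$
with remainders $O(\eta^K(1+|l|)^{K+1})$, which are $O(h^K)$ on smooth
functions. For $m=0$, $l\ne0$, the symbols $\Pi$ and $G=1$ do not depend
on $\eta$, we have $\Pi\bU=0$, and
$\sigma J=2+\la\eta^3|\bb|^2l^2/2$. Truncating the Neumann series in
(\ref{w}), we obtain (\ref{exp}). In the limit $\bw=-2\be\tilde f$, and
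the two components of $F_{00}$ are
\begin{equation}\label{F00}
\begin{split}
   F_{00,1}&=-\tfrac12\prt_Y^{-1}\tilde f_T-\tfrac12\tilde f_{YY}
   +4f_0\tilde f+4P(\tilde f^2)+2\tilde f^2+(\tilde f^2)_1+2f_1-\nu,\\
   F_{00,2}&=-f_0 .
\end{split}
\end{equation}
Here $(\tilde f^2)_1$ is the part of $\tilde f^2$ with $m=0$, $l\ne0$.

The system $F_{00}=0$ is triangular. Its second equation gives $f_0=0$.
The harmonics with $m\ne0$ of the first one then give the KdV equation
for $q=4\tilde f$,
\begin{equation}\label{kdv}
   q_T-6qq_Y+q_{YYY}=0,\qquad \int_0^Lq\,dY=0,
\end{equation}
and the remaining harmonics determine $f_1$ and $\nu$. The linearised
system has the same structure. We call a smooth, even, doubly periodic
solution $q$ of (\ref{kdv}) {\it admissible} if, for every smooth even
$\chi$ with the same periods, the equation
\begin{equation}\label{linkdv}
   \varphi_T-6(q\varphi)_Y+\varphi_{YYY}=\chi_Y
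\end{equation}
has a smooth even solution $\varphi=P\varphi$ with these periods. For
such $q$ condition (D) holds, and Lemma~\ref{lem} with $h=\eps$ gives
our first result.

\begin{theorem}\label{th1}
Let $M>1$, let $q$ be an admissible solution of the KdV equation, and
fix $j$. For every sufficiently small $\eps>0$ the stationary GP
equation has a smooth solution with doubly periodic density and
velocity, whose mean values are exactly $1$ and $(M,0)$, such that
\begin{equation}\label{res1}
   n=1+\frac\eps2\,q(T,Y)+O(\eps^2),\qquad
   \bu=(M,0)-\frac{\eps}{2M}(1,-V)\,q(T,Y)+O(\eps^2).
\end{equation}
Here $T,Y$ are given by {\rm(\ref{var})} with $\eta=\eps+O(\eps^2)$ and
$\la=1+O(\eps)$. The estimates {\rm(\ref{res1})} hold uniformly in the
whole plane, together with $j$ derivatives in $T,Y$.
\end{theorem}

With $n_1=q/2$, $\zeta=MY$ and $\tau=8VT/M$, Eq.~(\ref{kdv}) becomes the
KdV equation written in \cite{source}. If $q$ is not a travelling wave,
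its gradients at some two points are not parallel. The same is then
true of $n$ for small $\eps$, so the flow does not belong to the
one-phase family of \cite{source}.

No waves of small amplitude exist for $M<1$. Indeed, consider a
nonuniform periodic flow with $\av n=1$, $n_*=\min n>0$ and
$\bu=\bU+\nabla g$, where $g$ is periodic. We multiply the two equations
(\ref{hydro}) by $g$ and by $n-1$, respectively, and average. This gives
$$
   \av{n|\nabla g|^2}=-\av{(n-1)\,\bU\cdot\nabla g},\qquad
   \av{(n-1)^2}\le\tfrac12\av{(n+1)|\nabla g|^2}.
$$
By the Cauchy-Schwarz inequality, the first relation implies
$\av{n|\nabla g|^2}\le M^2\av{(n-1)^2}/n_*$. The second implies
$\av{(n-1)^2}\le\av{n|\nabla g|^2}/n_*$. Hence $n_*\le M$, and the depth
of a subsonic wave is at least $1-M$.

\section{Waves of finite amplitude in a hypersonic flow}

For $M\gg1$ we work with the wave function itself, which is now allowed
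to vanish. We put
\begin{equation}\label{ans2}
   \psi=e^{iMx}f(T,Y),\quad T=\frac{\la x}{2M},\quad Y=\la y,\quad
   h=\frac1{4M^2},\quad \la=1+s,
\end{equation}
and $2\mu=M^2+\la\nu$. The deformation is here a dilation of the plane.
Equation (\ref{stat}) and the normalisation of the density become
\begin{equation}\label{F2}
\begin{split}
   F_1&\equiv-if_T-\la(hf_{TT}+f_{YY})+(2\la^{-1}|f|^2-\nu)f=0,\\
   F_2&\equiv\tfrac12\left(1-\av{|f|^2}\right)=0 .
\end{split}
\end{equation}
This system preserves the symmetry (\ref{sym}) and has the form
(\ref{main}) with
$$
   \sigma=l+\la(hl^2+m^2).
$$
We have $\sigma\ge\frac12hl^2+m^2-1/(2h)$, which gives (\ref{A1}).
Further, $\prt_s\sigma=hl^2+m^2$, so that
$$
   |l|\le|\sigma|+2\prt_s\sigma,\qquad |m|\le1+\prt_s\sigma ,
$$
and (\ref{A2}) follows. The remainder $R$ is the gradient of the
polynomial functional $\av{|f|^4}/(2\la)+\nu(1-\av{|f|^2})/2$. Hence (B)
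holds, and (C) holds with $J=1$.

The limit problem is the NLS equation
\begin{equation}\label{nls}
   i\Psi_T+\Psi_{YY}-2|\Psi|^2\Psi+\nu\Psi=0
\end{equation}
with $\av{|\Psi|^2}=1$. The constant $\nu$ only multiplies the solution
by $e^{i\nu T}$. We call a smooth, symmetric, doubly periodic solution
of (\ref{nls}) {\it admissible} if the system
\begin{equation}\label{linnls}
\begin{gathered}
   -i\varphi_T-\varphi_{YY}+(4|\Psi|^2-\nu)\varphi+2\Psi^2\bar\varphi
   -\nu_1\Psi=\chi,\\
   \mathrm{Re}\,\av{\bar\Psi\varphi}=\chi_0
\end{gathered}
\end{equation}
has a solution $(\varphi,\nu_1)\in\cH^\infty$ for every
$(\chi,\chi_0)\in\cH^\infty$. This is condition (D), and
Lemma~\ref{lem} gives our second result.

\begin{theorem}\label{th2}
Let $\Psi$ be an admissible solution of the NLS equation with
$\av{|\Psi|^2}=1$, and fix $j$. For every sufficiently large $M$ the
stationary GP equation has a smooth solution
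\begin{equation}\label{res2}
   \psi=e^{iMx}\left[\Psi\Big(\frac{\la x}{2M},\la y\Big)
   +O(M^{-2})\right],\qquad 1\le\la\le1+\frac1{4M^2},
\end{equation}
with mean density exactly $1$. The remainder has the same periods as
$\Psi$, and it is estimated uniformly in the whole plane together with
$j$ derivatives in $T,Y$.
\end{theorem}

The mean mass flux of this solution is $(M+O(M^{-1}),\,O(1))$. Its
modulus is $M+O(M^{-1})$, so $M$ keeps the meaning of the Mach number
even when the flow contains vortices.

\section{Finite-gap waves}

It remains to show that admissible solutions exist and that they
approximate an arbitrary periodic solution. We treat the two equations
together. The scalings
\begin{equation}\label{scal}
   q\mapsto L^2q(L^3T,LY),\qquad
   (\Psi,\nu)\mapsto\left(L\Psi(L^2T,LY),L^2\nu\right)
\end{equation}
preserve admissibility and reduce the period in $Y$ to one. In the NLS
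case the mass $\cN=\int_0^1|\Psi|^2dY$ is then an arbitrary positive
number.

We use the following known facts. For the KdV equation see \cite{kp} and
\cite{km}. For the NLS equation, with $\nu=0$, see \cite{gk,kst,kor}.
The index $\alpha$ runs over the positive integers for KdV and over all
integers for NLS, and we put $r=3$ and $r=2$, respectively.

\begin{itemize}
\item[(a)] There are canonical coordinates $\xi_\alpha\in\mathbb C$ in
which the equation reads $\dot\xi_\alpha=-i\omega_\alpha(I)\xi_\alpha$,
where $I_\alpha=|\xi_\alpha|^2$. For every integer $j\ge1$ they map
$H^j$ of the circle bianalytically onto a weighted $\ell^2$ space. For
KdV the functions have zero mean and the weight is $\alpha^{j+1/2}$. For
NLS the weight is $(1+|\alpha|)^j$.

\item[(b)] The actions $I_\alpha$ are determined by the periodic and
antiperiodic spectrum of the Lax operator. For NLS,
$\cN=\sum I_\alpha$.

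\item[(c)] The frequencies are real analytic functions of the actions,
and near $I=0$
\begin{equation}\label{freq}
\begin{aligned}
   \omega_\alpha&=(2\pi\alpha)^3-6I_\alpha+O(|I|^2)&&\text{(KdV)},\\
   \omega_\alpha&=(2\pi\alpha)^2+4\cN-2I_\alpha+O(|I|^2)&&\text{(NLS)}.
\end{aligned}
\end{equation}
The sequence $\omega_\alpha-(2\pi\alpha)^r$ is a real analytic function
on $H^1$ with values in $\ell^\infty$.
\end{itemize}

Let $S$ be the set of indices with $|\alpha|\le\alpha_0$. We consider
the finite-gap tori on which
$\xi_\alpha=\sqrt{I_\alpha}\,e^{-i\theta_\alpha}\ne0$ for $\alpha\in S$
and $\xi_\alpha=0$ otherwise. For Eq.~(\ref{nls}) the frequencies are
$\Omega_\alpha=\omega_\alpha-\nu$. For KdV we put
$\Omega_\alpha=\omega_\alpha$, and $\nu$ and $\cN$ are to be omitted in
all that follows.

Each of these tori carries a symmetric solution. To see this, let
$\Gamma$ be the map $\Psi(Y)\mapsto\overline{\Psi(-Y)}$, or
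$q(Y)\mapsto q(-Y)$. Applying the same operation to the eigenfunctions
of the Lax operator shows that $\Gamma$ preserves its spectrum, and
therefore the actions. Since $\Gamma$ changes the sign of the Poisson
bracket, it reverses the rotation generated by each $I_\alpha$. Thus it
acts on the torus as $\theta\mapsto a(I)-\theta$, where $a(I)$ can be
chosen locally continuous. It follows that the solution
\begin{equation}\label{orbit}
   \theta(T)=\tfrac12a(I)+\Omega_ST,\qquad
   \Omega_S=(\Omega_\alpha)_{\alpha\in S},
\end{equation}
is symmetric.

We show that (\ref{orbit}) is admissible under the three conditions
\begin{gather}
   T_0\Omega_\alpha\in2\pi\mathbb Z\quad(\alpha\in S),\label{c1}\\
   \det\frac{\prt(\Omega_S,\cN)}{\prt(I_S,\nu)}\ne0,\label{c2}\\
   \mathrm{dist}\,(T_0\Omega_\alpha,2\pi\mathbb Z)\ge
   \frac{\gamma_0}{\alpha^2}\quad(\alpha\notin S)
   \quad\text{for some }\gamma_0>0.\label{c3}
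\end{gather}
The first makes the solution periodic in $T$. Equations (\ref{linkdv})
and (\ref{linnls}) are the linearised evolution equations with the force
$X=\chi_Y$ and $X=i\chi$, respectively. In both cases
$X(-T)=-\Gamma X(T)$. In the coordinates (a) they take the form
\begin{equation}\label{lin}
\begin{aligned}
   &\delta\dot I_\alpha=X^I_\alpha,\qquad
   \delta\dot\theta_\alpha=\sum_{\beta\in S}
   \frac{\prt\omega_\alpha}{\prt I_\beta}\,\delta I_\beta-\nu_1
   +X^\theta_\alpha&&(\alpha\in S),\\
   &\delta\dot\xi_\alpha=-i\Omega_\alpha\delta\xi_\alpha+X_\alpha
   &&(\alpha\notin S).
\end{aligned}
\end{equation}
The forces are smooth and $T_0$-periodic. By (a), the $X_\alpha$ and all
their $T$-derivatives decay faster than any power of $|\alpha|$.

The function $X^I_\alpha=dI_\alpha[X]$ is odd in $T$, because
$I_\alpha\circ\Gamma=I_\alpha$ and the orbit is symmetric. Hence the
$\delta I_\alpha$ are periodic. By (\ref{c2}), their mean values and
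$\nu_1$ can be chosen so that all $\delta\dot\theta_\alpha$ have zero
mean and, for NLS, the mean of $\sum\delta I_\alpha$ equals $2\chi_0$.
The last equation in (\ref{lin}) has the periodic solution
$$
   \delta\xi_\alpha(T)=\frac1{1-e^{-i\Omega_\alpha T_0}}
   \int_0^{T_0}e^{-i\Omega_\alpha t}X_\alpha(T-t)\,dt ,
$$
which by (\ref{c3}) again decays faster than any power. Returning to the
original variables, we get a smooth periodic solution $\varphi$. The
function $\overline{\varphi(-T,-Y)}$ is also a solution, and the
half-sum of the two is symmetric. This proves admissibility.

Next we show that (\ref{c1})--(\ref{c3}) can be met on a dense set of
the parameters $(I_S,\nu)$. Where (\ref{c2}) holds, we take
$(\Omega_S,\cN)$ as local coordinates and define
\begin{equation}\label{Theta}
   \Theta_\alpha=\Omega_\alpha-\sum_{\beta\in S}\Omega_\beta
   \frac{\prt\Omega_\alpha}{\prt\Omega_\beta},\qquad\alpha\notin S .
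\end{equation}
We evaluate these quantities at $I=0$ by means of (\ref{freq}). For KdV
the matrix in (\ref{c2}) is $-6$ times the identity, and
$\Theta_\alpha=(2\pi\alpha)^3$. For NLS at fixed $\cN$ we have
$\delta\Omega_\beta=-2\delta I_\beta-\delta\nu$ for $\beta\in S$, with
$\sum\delta I_\beta=0$. Therefore
$\delta\nu=-|S|^{-1}\sum_{\beta\in S}\delta\Omega_\beta$, and
(\ref{c2}) holds. Since $\delta\Omega_\alpha=-\delta\nu$ for
$\alpha\notin S$, we find
$$
   \Theta_\alpha=4\pi^2\Big(\alpha^2-\frac1{|S|}\sum_{\beta\in S}
   \beta^2\Big)>0 .
$$
Thus the determinant in (\ref{c2}) and its products with the
$\Theta_\alpha$ are analytic functions which do not vanish identically.
At almost every point $(I_S,\nu)$ they are all nonzero and, in addition,
the components of $\Omega_S$ are rationally independent. We call such a
point generic. By (c), $\Theta_\alpha=(2\pi\alpha)^r+O(1)$ uniformly
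near a generic point. Hence, in some neighbourhood of it,
\begin{equation}\label{twist}
   c|\alpha|^r\le|\Theta_\alpha|\le C|\alpha|^r\qquad
   \text{for all }\alpha\notin S .
\end{equation}

Arbitrarily close to a generic point there passes a curve
$\Omega_S=2\pi p/T_0$, $\cN=\mathrm{const}$, where $p\in\mathbb Z^S$ is
fixed and $T_0$ runs over a short interval. Conditions (\ref{c1}) and
(\ref{c2}) hold on this curve, and
$d(T_0\Omega_\alpha)/dT_0=\Theta_\alpha$. By (\ref{twist}), the set of
$T_0$ on which the inequality in (\ref{c3}) fails for a given $\alpha$
consists of $O(|\alpha|^r)$ intervals of length
$O(\gamma_0|\alpha|^{-r-2})$. The union over $\alpha$ has measure
$O(\gamma_0)$. Letting $\gamma_0\to0$, we see that (\ref{c3}) holds for
almost every $T_0$.

Now take any smooth spatially periodic solution, with $\nu=0$ in the NLS
case. By (a), its value at $T=0$ can be approximated in any $H^j$ by a
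point $(I_S^*,\theta^*)$ of a finite-gap torus. We may assume that
$(I_S^*,\nu^*)$ is generic for some arbitrarily small $\nu^*$. The orbit
(\ref{orbit}) is dense in this torus, so at some time $T_1$ it is as
close to $\theta^*$ as we wish. Keeping $T_1$ fixed, we replace
$(I_S^*,\nu^*)$ by a point which satisfies (\ref{c1})--(\ref{c3}) and is
so close that $\theta(T_1)$ changes arbitrarily little. By (a) and (c)
the flow is continuous in $H^j$ on bounded intervals of $T$, and the
$T$-derivatives are controlled by the equation. Finally we undo the
scaling (\ref{scal}). For NLS we do so with $L$ equal to $\sqrt{\cN}$ of
the approximating solution. This makes its mean density exactly one and
changes its period arbitrarily little. We have proved our third result.

\begin{theorem}\label{th3}
Let $q$ be any smooth solution of the KdV equation which is periodic in
$Y$ and has zero mean. Then there are admissible finite-gap solutions
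$q_i$ and numbers $T_i$ such that $q_i(T+T_i,Y)\to q(T,Y)$ with all
derivatives, uniformly on bounded sets. The same is true for any smooth
solution of $i\Psi_T+\Psi_{YY}-2|\Psi|^2\Psi=0$ which is periodic in $Y$
and has unit mean density. In this case the approximating solutions
satisfy {\rm(\ref{nls})} with $\nu_i\to0$ and $\av{|\Psi_i|^2}=1$.
\end{theorem}

The three theorems can now be combined, since the GP equation is
invariant under translations. Fix a solution as in Theorem~\ref{th3}, a
bounded region of the $(T,Y)$ plane and an accuracy in $C^j$. In the KdV
case, for every $M>1$ and all small $\eps$ there is an exact doubly
periodic flow for which $2(n-1)/\eps$ equals $q$ in this region to the
given accuracy. In the NLS case, for all large $M$ there is an exact
doubly periodic flow for which $e^{-iMx}\psi$ equals $\Psi$ in this
region to the given accuracy.

As an example, choose any finite number of points $Y_p$ within one
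period. Take smooth periodic data of unit mean density which near each
$Y_p$ have the form
$$
   \Psi(0,Y)=(Y-Y_p)\pm(Y-Y_p)^2,
$$
with arbitrary signs. The NLS equation gives $\Psi_T(0,Y_p)=\pm2i$, so
$\Psi=(Y-Y_p)\pm2iT$ to first order. These zeros are nondegenerate and
survive perturbations which are small in $C^1$. Hence, for all
sufficiently large $M$, the GP equation has a stationary doubly periodic
vortex lattice whose cell contains a row of vortices with the prescribed
sequence of unit circulations.

\section{Conclusions}

We have constructed stationary solutions of the full two-dimensional GP
equation which are periodic in two directions and depend essentially on
both coordinates. They exist for every supersonic Mach number. Their
long-wave and hypersonic limits are dense among all smooth spatially
periodic solutions of the KdV and NLS equations with the given mean
density, whereas the limits of the waves found in \cite{source} are the
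cnoidal waves and their degenerations. Conditions
(\ref{c1})--(\ref{c3}) give an explicit sufficient criterion for a
symmetric finite-gap solution to approximate an exact flow in the whole
plane.

No amplitudes or Mach numbers have to be excluded on account of
resonances with the linear waves (\ref{curve}). It is enough to change
the periods by a relative amount $O(\eps)$ or $O(M^{-2})$. The
thresholds for $\eps$ and $M$ depend on the chosen profile, and the
proof does not estimate them. The stability of these flows and their
generation by an obstacle have not been considered here.

\end{document}
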